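\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\EE{\mathbb{E}}
\def\fg{\mathfrak{g}}\def\fl{\mathfrak{l}}\def\fu{\mathfrak{u}}\def\fsl{\mathfrak{sl}}
\def\TT{\mathcal{T}}\def\KK{\mathcal{K}}\def\FF{\mathcal{F}}
\def\ot{\otimes}\def\e{\varepsilon}\def\tn{\tilde n}
\def\ADO{\mathrm{ADO}}\def\face{\mathrm{face}}\def\band{\mathrm{band}}\def\mult{\mathrm{mult}}\def\id{\mathrm{id}}

\title{The top coefficient of the $\theta$ invariant of a fibred knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The invariant $\theta(T_1,T_2)$ of Bar-Natan and van der Veen is a knot polynomial that can be computed in polynomial time. They conjectured that, for a fibred knot of genus $g$, its coefficient of $T_2^{2g}$ is an integer multiple of $T_1^g\Delta_K(T_1)$, where $\Delta_K$ is the Alexander polynomial. We prove this conjecture and show that the integer is the genus minus the Hopf invariant. More generally, for $\fg$ of type ADE and roots of unity of large prime order, we show that the part of the $\fg$-ADO invariant of a fibred link of top degree in any one variable is a monomial times the ADO invariant of a Levi subalgebra. The statement for $\theta$ follows from the case of $\fsl_3$ by a congruence.
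\end{abstract}

\maketitle

\section{Introduction}

A link $L\subset S^3$ is fibred if its complement fibres over the circle with Seifert surfaces as fibres. By a theorem of Giroux and Goodman \cite{GG}, the fibre can be built from a disk by plumbing and deplumbing Hopf bands. Call a Hopf band negative if its boundary has linking number $-1$. The number $\lambda(L)$ of negative bands plumbed minus the number deplumbed depends only on $L$. It is the \emph{Hopf invariant} of the associated plane field \cite{NR}.

One would like to see this structure in knot polynomials. The classical instance is that the Alexander polynomial $\Delta_K(T)$ of a fibred knot of genus $g$ has top term $\pm T^g$. Recently, L\'opez Neumann and van der Veen proved that the top coefficients of the Akutsu-Deguchi-Ohtsuki (ADO) invariants are multiplicative under Murasugi sum, and deduced that on fibred links they are powers of $q$ determined by $\lambda(L)$ \cite{LV3}. Their key observation is that only the top PBW monomial of the small quantum group reaches the top coefficient, and that this monomial acts as the cointegral, which cuts the bands of a Seifert surface. We develop a relative version of this idea and use it to prove a conjecture about a different invariant.

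\subsection{Main result for $\theta$}
Bar-Natan and van der Veen \cite{BV} defined a knot polynomial $\theta_K(T_1,T_2)$ by an explicit formula, recalled in Section \ref{s:theta}. On the basis of computations, they conjectured a fibredness criterion: if $K$ is fibred and $T^g$ is the highest power in $\Delta_K$, then the coefficient of $T_2^{2g}$ in $\theta_K$ is an integer multiple of $T_1^g\Delta_K(T_1)$.

\begin{Theorem}\label{t:theta}
Let $K\subset S^3$ be a fibred knot of genus $g$. Then
$$\theta_K=(g-\lambda(K))\cdot T_1^{g}\Delta_K(T_1)\cdot T_2^{2g}+\text{ terms of lower degree in }T_2 .$$
In particular, the fibredness conjecture of \cite{BV} holds.
\end{Theorem}

For the right-handed trefoil, for instance, the coefficient of $T_2^2$ is $T_1^2-T_1+1$. Since $\Delta_K$ and $\theta_K$ are computable in polynomial time \cite{BV}, we get:

\begin{Corollary}
The Hopf invariant of a fibred knot can be computed from any diagram in time polynomial in the number of crossings.
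\end{Corollary}

\subsection{Faces of ADO invariants}
Let $\fg$ be a simple Lie algebra of type ADE, let $p\geq5$ be a prime with $p>\operatorname{rank}\fg+1$, and let $q=e^{2\pi i/p}$. The invariant $\ADO_\fg(L)$ at $q$ is a Laurent polynomial with one variable $t_i$ for each simple root $\alpha_i$. We use the variables $T_i=q^{-2}t_i^{-1}$. For $\gamma=\sum a_i\alpha_i$ we write $T^\gamma=\prod T_i^{a_i}$ and $|\gamma|=\sum a_i$.

Fix a simple root $\alpha_k$, and let $\fl$ be the semisimple Lie algebra obtained by deleting $k$ from the Dynkin diagram. Let $\ADO_\fl$ be the product of the invariants of its simple factors. Denote by $2\rho$ and $2\rho_\fl$ the sums of the positive roots of $\fg$ and $\fl$, and by $d$ the coefficient of $\alpha_k$ in $(p-1)2\rho$. If $L$ bounds a connected Seifert surface with first Betti number $b$, the exponents of $T_k$ in $\ADO_\fg(L)$ are at most $bd/2$ \cite{LV1}. Let $\face_k\ADO_\fg(L)$ be the sum of the terms attaining this bound.

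\begin{Theorem}\label{t:face}
If $L$ is a fibred link whose fibre has first Betti number $b$, then
$$\face_k\ADO_\fg(L)=q^{|2\rho-2\rho_\fl|\,(b-2\lambda(L))}\cdot T^{b(p-1)(\rho-\rho_\fl)}\cdot\ADO_\fl(L).$$
\end{Theorem}

Thus \cite{LV3} gives the coefficient at a vertex of the Newton polytope, while Theorem \ref{t:face} gives all coefficients on the facets through that vertex.

\subsection{$\theta$ from ADO invariants}
Put $T_3=T_1T_2$ and $\Pi_K=\Delta_K(T_1)\Delta_K(T_2)\Delta_K(T_3)$.

\begin{Theorem}\label{t:cong}
For every knot $K$ and prime $p\geq 5$, the invariants $\ADO_{\fsl_2}(K)$ and $\ADO_{\fsl_3}(K)$ have coefficients in $\Z[q]$. One has $\ADO_{\fsl_2}(K;T)\equiv\Delta_K(T)^{p-1}$ modulo $q-1$, and
$$\ADO_{\fsl_3}(K;T_1,T_2)-\prod_{\nu=1}^3\ADO_{\fsl_2}(K;T_\nu)\equiv(q^2-1)\,\Pi_K^{\,p-2}\,\theta_K\pmod{(q-1)^2}.$$
\end{Theorem}

\subsection{Relation to previous works}
The Seifert surface formula and the PBW degree bounds that we use come from \cite{LV1}. The use of the cointegral together with the Giroux-Goodman theorem comes from \cite{LV2,LV3}. Our treatment of band slides adapts Hennings' argument for handle slides \cite{Hen}.

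Expanding an $R$-matrix around the Burau representation is an idea of Rozansky \cite{Ro}, put in terms of Green functions in \cite{BV0}. For $\fsl_2$, relations between ADO invariants and this expansion are known \cite{Wi,GW}, and we claim no novelty for the integrality or the $\fsl_2$ statement in Theorem \ref{t:cong}. A connection between $\theta$ and $\fsl_3$ is predicted in \cite{BV}. It is also conjectured there that $\theta$ is the two-loop polynomial, whose degree bounds the genus by work of Ohtsuki \cite{Oh2}. We neither use nor prove that identification.

Murugesan \cite{Mu} proved that $\theta$ specializes to the one-variable Rozansky-Overbay invariant. In one variable, Orland, San Mart\'in Su\'arez, Saunders-A'Court and Svoboda \cite{OSSS} recovered the Hopf invariant from colored Jones polynomials for homogeneous braid knots and for fibred knots with at most 12 crossings.

\subsection{Sketch of proof}
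The face in Theorem \ref{t:face} is not multiplicative under plumbing, because $\ADO_\fl$ is not. So we work with universal invariants until the last moment.
\begin{enumerate}
\item Present a Seifert surface by a bottom tangle $\TT$, with universal invariant $Z_\TT\in\fu_q(\fg)^{\ot b}$.
\item Let $\Phi$ be the top PBW monomial in the roots outside $\fl$. Taking the coefficient of $\Phi$ defines a map $\EE:\fu_q(\fg)\to\fu_q(\fl)$.
\item Only multiples of $\Phi$ reach the face, and $\Phi$ cuts a band colored by $\fg$ down to a band colored by $\fl$. So the face is computed by $\EE^{\ot b}(Z_\TT)$.
\item Proportionality of $\EE^{\ot b}(Z_\TT)$ to the universal $\fu_q(\fl)$-invariant is preserved by band slides, Hopf plumbing and deplumbing. This gives Theorem \ref{t:face}.
\item Modulo $(q-1)^2$, the $\fsl_3$ braiding is a linear substitution composed with a differential operator. In a suitable basis, the terms of this operator are the terms in the definition of $\theta$. This gives Theorem \ref{t:cong}, and letting $p$ vary gives Theorem \ref{t:theta}.
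\end{enumerate}

\subsection{Plan of the paper}
Sections \ref{s:theta} and \ref{s:ado} recall $\theta$ and the ADO invariants. Section \ref{s:alg} contains the algebraic lemmas. The theorems are proved in Section \ref{s:proofs}.

\section{The invariant $\theta$}\label{s:theta}

We follow \cite{BV}. Draw $K$ as a long knot whose ends, and whose strands at every crossing, point upwards. Number the edges consecutively along $K$. Let $\varphi_\alpha$ be the counterclockwise rotation number of the edge $\alpha$, let $\varphi=\sum\varphi_\alpha$, and let $\mathrm{wr}$ be the writhe. A crossing is recorded as $c=(s,i,j)$, where $s$ is its sign and $i,j$ are the incoming upper and lower edges. With matrix units $\mathsf e_{\alpha\beta}$, set
$$\mathsf M(T)=I-\sum_{(s,i,j)}\big(T^s\mathsf e_{i,i+1}+(1-T^s)\mathsf e_{i,j+1}+\mathsf e_{j,j+1}\big).$$
Then $\Delta_K(T)=T^{-(\varphi+\mathrm{wr})/2}\det\mathsf M(T)$. Let $g_{\nu\alpha\beta}$ be the entries of $\mathsf M(T_\nu)^{-1}$, and define
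\begin{align*}
s\FF_1(c)={}&\tfrac12-g_{3ii}+T_2^sg_{1ii}g_{2ji}-g_{1ii}g_{2jj}-(T_2^s-1)g_{2ji}g_{3ii}+2g_{2jj}g_{3ii}\\
&+(T_3^s-1)g_{2ji}g_{3ji}-g_{2ii}g_{3jj}-T_2^sg_{2ji}g_{3jj}+g_{1ii}g_{3jj}\\
&+\frac{(T_1^s-1)T_2^s}{T_2^s-1}\,g_{1ji}\big(T_2^sg_{2ji}-g_{2jj}+g_{3jj}\big)\\
&+\frac{T_3^s-1}{T_2^s-1}\,g_{3ji}\big(1-T_2^sg_{1ii}+g_{2ij}+(T_2^s-2)g_{2jj}-(T_1^s-1)(T_2^s+1)g_{1ji}\big),\\
\FF_2(c_0,c_1)={}&\frac{s_1(T_1^{s_0}-1)(T_3^{s_1}-1)}{T_2^{s_1}-1}\,g_{1j_1i_0}\,g_{3j_0i_1}\\
&\cdot\big(T_2^{s_0}g_{2i_1i_0}-g_{2i_1j_0}-T_2^{s_0}g_{2j_1i_0}+g_{2j_1j_0}\big).
\end{align*}
It is shown in \cite{BV} that
\begin{equation}\label{e:theta}
\theta_K=\Pi_K\Big(\sum_c\FF_1(c)+\sum_{c_0,c_1}\FF_2(c_0,c_1)+\sum_\alpha\varphi_\alpha\big(g_{3\alpha\alpha}-\tfrac12\big)\Big)
\end{equation}
is a Laurent polynomial and an invariant of $K$. The second sum includes $c_0=c_1$.

\section{Quantum groups and link invariants}\label{s:ado}

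\subsection{Quantum groups}
We use the conventions of \cite[\S3]{LV3}. The restricted quantum group has generators $E_i,F_i,K_i^{\pm1}$, the $p$-th powers of its root vectors vanish, and
$$\Delta(E_i)=E_i\ot K_i+1\ot E_i,\qquad\Delta(F_i)=K_i^{-1}\ot F_i+F_i\ot1 .$$
Its PBW monomials $E^I,F^I$ are indexed by functions $I$ from the positive roots to $\{0,\dots,p-1\}$. Weight modules form a ribbon category with pivot $\varpi=K_{2\rho}^{1-p}$. The braiding applies $\Theta=\sum_Ic_IE^I\ot F^I$, then multiplies vectors of weights $\mu,\mu'$ by $q^{(\mu,\mu')}$, and then flips the factors. Here $c_0=1$, and $c_I$ is a product of non-zero factors, one for each root $\beta$, depending only on $\beta$ and $I(\beta)$.

Setting $K_i^p=1$ gives the small quantum group $U=\fu_q(\fg)=U^-\,\C[G]\,U^+$, where $G$ is the group of the $K_\gamma$. It is a ribbon Hopf algebra with $R$-matrix $\KK\Theta$, where $\KK=|G|^{-1}\sum q^{-(\gamma,\gamma')}K_\gamma\ot K_{\gamma'}$.

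Let $V$ be the module with highest weight $\mu$ and basis $F^Iv_0$, and let $t_i=q^{2(\mu,\alpha_i)}$. For generic $\mu$ it is simple, with twist $q^{(\mu,\mu)}t^{-(p-1)\rho}$. The module $X=V\ot V^*=\operatorname{End}(V)$ is a $U$-module, which we equip with the basis of matrix units $\mathsf e_{IJ}$. On $V$, the entries of $F_i$ are constant, those of $K_i$ are multiples of $t_i^{1/2}$, and those of $E_i$ are combinations of $t_i^{\pm1/2}$. The coproduct and antipode then give, as in \cite{LV1}:
\begin{equation}\label{e:affine}
\text{on $X$, the matrices of $F_i,K_i$ are constant and that of $E_i$ is affine in $T_i$.}
\end{equation}

\subsection{ADO invariants}
Color an oriented link $L$ by $V$ and cut it open. The resulting scalar, corrected for framing, is $\ADO_\fg(L)$. If $L$ is the closure of a braid $\beta$ on $M$ strands, then
\begin{equation}\label{e:trace}
\ADO_\fg(L)=\operatorname{tr}_{V^{\ot M}}\big((\mathrm{pr}\ot\varpi^{\ot(M-1)})\circ\beta\big),
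\end{equation}
where $\mathrm{pr}$ projects onto $v_0$ and a positive crossing acts by the braiding divided by the twist.

We need two computations from \cite{LV3}, rewritten using $t_i^{-1}=q^2T_i$ and $(2\rho,2\rho)=2|2\rho|$.

\begin{proposition}[{\cite[Corollary 1, \S4.3, \S4.4]{LV3}}]\label{p:known}\leavevmode
\begin{enumerate}
\item[(a)] The positive Hopf link has invariant $q^{|2\rho|}T^{-(p-1)\rho}\prod_{\beta>0}(1+T^\beta+\dots+T^{(p-1)\beta})$.
\item[(b)] For $L$ as in Theorem \ref{t:face}, the coefficient of $T^{b(p-1)\rho}$ in $\ADO_\fg(L)$ is $q^{|2\rho|(b-2\lambda(L))}$.
\end{enumerate}
\end{proposition}

\subsection{Seifert surface formula}
A connected Seifert surface of $L$ can be drawn as a disk with $b$ bands hanging below it. The cores of the bands form a framed tangle $\TT$ with all ends on top, in any order. We call $\TT$ a \emph{presentation} of the surface.

Once $\TT$ is oriented it has a universal invariant $Z_\TT\in U^{\ot b}$ \cite{Hab,Oh1}. One puts the legs of the $R$-matrix or its inverse at the crossings, with the leg containing the $E$'s on the upper strand. One puts powers of $\varpi$ at the extrema, and multiplies from right to left along each component. In particular $Z_\TT$ has total weight zero. Up to powers of $\varpi$ determined by the diagram, doubling a component applies $\Delta$, reversing it applies the antipode $S$, and joining two components multiplies their factors.

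For $z\in U$ put $\band(z)=\sum_{I,J}\varpi^{-1}\mathsf e_{JI}\ot z\cdot\mathsf e_{IJ}\in X\ot X$, where the first product is composition in $\operatorname{End}(V)$ and the second is the action on $X$. Let $\mult_\TT:X^{\ot2b}\to X$ compose the factors in the order in which the ends of $\TT$ appear. If each component runs from its left end to its right end, then \cite[\S6.1]{LV3} gives
\begin{equation}\label{e:seifert}
\ADO_\fg(L)\cdot\id_V=\mult_\TT\big(\band^{\ot b}(Z_\TT)\big).
\end{equation}
The same holds for $\fl$, for which we write $Z^\fl_\TT$ and $\band_\fl$.

\section{Algebraic lemmas}\label{s:alg}

\subsection{The relative cointegral}
The \emph{degree} of a homogeneous element is the coefficient of $\alpha_k$ in its weight. Thus $U^\pm=\bigoplus_{a=0}^dU^\pm_{\pm a}$. The weight $\eta=(p-1)(2\rho-2\rho_\fl)$ has degree $d$ and is orthogonal to the roots of $\fl$.

Let $\fu=\fu_q(\fl)\subset U$. The Cartan matrices of $\fg$ and $\fl$ are invertible modulo $p$, so $G$ splits orthogonally as $G_\fl\times G'$, and accordingly $\KK=\KK_\fl\KK'$. The group $G'$ commutes with $\fu$ and contains $K_{2\rho-2\rho_\fl}$. Let $\fu'=\fu\ot\C[G']\subset U$, and let $\pi:\fu'\to\fu$ be the Hopf algebra map sending $G'$ to $1$. It sends $\varpi$ to the pivot of $\fu$. The part of the $R$-matrix whose legs have degree zero is $\KK'R_\fl$, which is sent to the $R$-matrix $R_\fl$ of $\fu$.

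Choose the PBW order so that the roots of $\fl$ come first. Let $\Phi^\pm\in U^\pm$ be the PBW monomials with exponent $0$ on the roots of $\fl$ and $p-1$ on all others, and put $\Phi=\Phi^-\Phi^+$. Then
\begin{equation}\label{e:top}
U^\pm_{\pm d}=\Phi^\pm\fu^\pm .
\end{equation}
So every weight of $U_d^+$ is $\geq\eta$, and the weight space $\eta$ is spanned by $\Phi^+$.

Let $U_<=\bigoplus_{a<d}U^-\C[G]U^+_a$. This is the span of the words in the generators containing fewer than $d$ letters $E_k$. Hence it is a $\fu'$-bimodule stable under $S$.

\begin{lemma}\label{l:phi}
The following hold, also before setting $K_i^p=1$.
\begin{enumerate}
\item[(a)] $\Phi^\pm$ commute with $E_i,F_i,K_i$ for $i\neq k$.
\item[(b)] The parts of $\Delta(\Phi^+)$ in which one factor has degree zero are $\Phi^+\ot K_\eta$ and $1\ot\Phi^+$. For $\Delta(\Phi^-)$ they are $\Phi^-\ot1$ and $K_\eta^{-1}\ot\Phi^-$.
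\item[(c)] $\Phi^+\Phi^--\Phi\in U_<$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $i\neq k$. Then $K_i$ commutes with $\Phi^+$ since $(\eta,\alpha_i)=0$, and $[F_i,\Phi^+]=0$ since $\eta-\alpha_i$ is not a weight of $U^+$. By (\ref{e:top}), $E_i\Phi^+=c\,\Phi^+E_i$ for a scalar $c$. Taking the commutator with $F_i$ gives $c=1$. The case of $\Phi^-$ is symmetric.

(b) The weights of the two factors of $\Delta(\Phi^+)$ are non-negative and add up to $\eta$. So a factor of degree $d$ has weight $\eta$, and the other has weight zero. The coproducts of the generators now give the claim, and likewise for $\Phi^-$.

(c) The commutator is a sum of terms $u^-K_\gamma u^+$ in which $u^+$ has weight strictly less than $\eta$, hence degree less than $d$.
\end{proof}

It follows that $U^-_{-d}\C[G]U_d^+=\fu'\Phi$ is free of rank one over $\fu'$, and that $\Phi$ commutes with $\fu'$. Define $\EE':U\to\fu'$ by $\EE'(f\Phi)=f$ for $f\in\fu'$, and by $\EE'=0$ on all the other summands $U^-_{-a}\C[G]U^+_{a'}$. Put $\EE=\pi\circ\EE'$. For $\fg=\fsl_2$ this is the averaged integral of \cite{LV3}.

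Let $v_\pm\in U$ and $v_\pm^\fl\in\fu$ be the universal invariants of a kink of sign $\pm$.

\begin{lemma}\label{l:E}
There are non-zero constants $c,c_\pm$ such that, for $z,z'\in U$ and $f,f'\in\fu'$:
\begin{enumerate}
\item[(a)] $\EE(fzf')=\pi(f)\EE(z)\pi(f')$, and $\EE$ vanishes in non-zero degrees.
\item[(b)] $\EE(Sz)=c\,S(\EE z)$.
\item[(c)] $(\EE\ot\EE)\big(\Delta(z)(1\ot z')\big)=\Delta(\EE z)(1\ot\EE z')$, and likewise for $\Delta^{\mathrm{op}}$.
\item[(d)] $\EE(v_\pm)=c_\pm v_\pm^\fl$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition $\EE'$ vanishes in non-zero degrees and on $U_<$, and $z\equiv\EE'(z)\Phi$ modulo $U_<$ if $z$ has degree zero. So $\EE'$ is a $\fu'$-bimodule map, which gives (a). By weights, $S(\Phi^\pm)$ is a non-zero multiple of $K_\eta^{\mp1}\Phi^\pm$. So $S(\Phi)\equiv c\Phi$ modulo $U_<$ by Lemma \ref{l:phi}(c), which gives (b).

For (c) we claim that
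$$(\EE'\ot\id)\Delta(z)=\Delta(\EE'z)(1\ot K_\eta),\qquad(\id\ot\EE')\Delta(z)=\Delta(\EE'z)(K_\eta^{-1}\ot1).$$
On $U^-_{-a}\C[G]U^+_{a'}$ with $(a,a')\neq(d,d)$, all terms vanish. For $z=\Phi$ the claim follows from Lemma \ref{l:phi}(b), and for $z=f\Phi$ from $\fu'$-linearity. Now (c) follows from (a).

For (d), draw the kink so that its upper strand is met first. Its invariant is then a sum of products ($F$-leg)$\cdot\varpi^{\pm1}\cdot$($E$-leg), and only legs of degrees $-d$ and $d$ matter modulo $U_<$. That part of the $R$-matrix is a non-zero multiple of $\KK'R_\fl(\Phi^+\ot\Phi^-)$. For the inverse $R$-matrix, apply $S\ot\id$ to it. Since $\fu$ commutes with $\Phi^\pm$ and with $G'$, the factors lying in $\fu$ multiply to $v^\fl_\pm$. Move $\Phi^\pm$ to the right of the remaining factors and apply $\pi$. What is left is a non-zero multiple of $(\chi\ot\epsilon)(\KK')=1$, where $\chi$ is a character of $G'$ and $\epsilon$ is the counit.
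\end{proof}

\subsection{Action of the relative cointegral on $X$}
Give $v_0$ degree zero. Then $V$ lies in degrees $-d,\dots,0$ and $X$ lies in degrees $-d,\dots,d$. The part $V_0$ is the highest weight module that defines $\ADO_\fl$. By (\ref{e:affine}), each $z\in U$ acts on $X$ by a polynomial of degree at most $d$ in $T_k$. Let $z^{\mathrm{top}}$ be its coefficient of $T_k^d$. It vanishes for $z\in U_<$.

\begin{lemma}\label{l:cut}
There is a polynomial $\kappa_0$ in the $T_i$, $i\ne k$, with the following property. If $z\in U$ has degree zero, then $z^{\mathrm{top}}$ vanishes on $X_a$ for $a\neq0$, and its diagonal block on $V_0\ot V_0^*$ is $\kappa_0$ times the action of $\EE(z)$.
\end{lemma}

\begin{proof}
We may assume $z=f\Phi$. The element $f$ preserves each $V_a\ot V_{a'}^*$, acts independently of $T_k$, and acts on $V_0\ot V_0^*$ as $\pi(f)$. So we may assume $z=\Phi$.

Now $\Phi^-\Phi^+$ kills $X_a$ for $a>0$, and $\Phi^+\Phi^-$ kills $X_a$ for $a<0$. They have the same top coefficient by Lemma \ref{l:phi}(c), which proves the first claim. Elements of positive degree kill $V_0$, so by Lemma \ref{l:phi}(b) the block of $\Phi$ on $V_0\ot V_0^*$ is $K_\eta^{-1}\ot\Phi$. Both factors commute with the generators of $\fl$, under which $V_0$ and $V_0^*$ are generically simple. So the block is a scalar, and we let $\kappa_0$ be its coefficient of $T_k^d$.
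\end{proof}

\subsection{The $\fsl_3$ braiding to first order}\label{s:first}
Let $\fg=\fsl_3$. Put $\tau_\nu=t_\nu^{-1}=q^2T_\nu$ for $\nu=1,2$, and put $\tau_3=\tau_1\tau_2$ and $F_3=F_1F_2-qF_2F_1$. The Serre relations give
$$F_1F_3=q^{-1}F_3F_1,\qquad F_3F_2=q^{-1}F_2F_3,\qquad F_1F_2^a=q^aF_2^aF_1+[a]_qF_2^{a-1}F_3 .$$
Identify $V$ with the polynomials in $y_1,y_2,y_3$ modulo the $y_\nu^p$, by sending $F_2^{a_2}F_3^{a_3}F_1^{a_1}v_0$ to $y_1^{a_1}y_2^{a_2}y_3^{a_3}$. If $n_\nu$ measures the degree in $y_\nu$, then $K_\nu^{-1}=\tau_\nu^{1/2}q^{h_\nu}$, where $h_1=2n_1-n_2+n_3$ and $h_2=2n_2-n_1+n_3$.

On the $r$-th strand of a braid, rescale the vectors of weight $\mu-\gamma$ by $\tau^{(r-1)\gamma/2}$. At a crossing, unprimed symbols refer to the upper strand and primed symbols to the lower one. Let $R$ be the rescaled braiding divided by $q^{(\mu,\mu)}$. It fixes the subspace $V'=1\ot V$ pointwise. Since the braiding is a module map, $RP_\nu=Q_\nu R$, where
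\begin{gather*}
P_\nu=F_\nu+\tau_\nu q^{h_\nu}F'_\nu\quad(\nu=1,2),\\
P_3=P_1P_2-qP_2P_1=F_3+\tau_3q^{h_1+h_2}F_3'-(q-q^{-1})\tau_1F_2q^{h_1}F_1',
\end{gather*}
and $Q_\nu$ is $P_\nu$ with primed and unprimed symbols exchanged.

Applying the $P_2^{a_2}P_3^{a_3}P_1^{a_1}$ to the monomials of $V'$ gives a basis of $V\ot V$ that is unitriangular with respect to the monomial basis. So $R$ has entries in $\Z[q][\tau_1^{\pm1},\tau_2^{\pm1}]$. So does $R^{-1}$, because $R$ is triangular with units on the diagonal. The same discussion applies to $\fsl_2$, with $F=y$ and $h=2n$.

We now reduce modulo $(q-1)^2$. Write $q=1+\e$, so that $\Z[q]/(q-1)^2=\mathbb F_p[\e]/\e^2$, and extend scalars to $\mathbb F_p(\tau_1,\tau_2)[\e]/\e^2$. In characteristic $p$ the derivatives $x_\nu=\partial/\partial y_\nu$ act on $V$, with $[x_\nu,y_\nu]=1$. We have
\begin{equation}\label{e:F}
F_1=y_1(1+\e(n_2-n_3))+y_3x_2,\qquad F_2=y_2,\qquad F_3=y_3(1-\e n_2).
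\end{equation}
For each index $\nu$, which we omit, put
$$n=yx,\qquad n'=y'x',\qquad m=y'x,\qquad m'=yx'.$$
Let $\Omega$ be the substitution $y_\nu\mapsto\tau_\nu y_\nu+(1-\tau_\nu)y_\nu'$, $y'_\nu\mapsto y'_\nu$. The \emph{charge} of an operator is the amount by which it raises the total degree in the variables $y_3$ of all strands. For $s=\pm1$ define
$$A_s=(\tau_1^s-1)\,y_3'x_1(\tau_2^sx_2-x_2'),\qquad B_s=s\,\frac{\tau_3^s-1}{\tau_2^s-1}\,y_1'(y_2-y_2')x_3,$$
of charges $1$ and $-1$. Let $f_s$ be the operator obtained from $\FF_1(s,i,j)$ by replacing
$$T_\nu,\ g_{\nu ii},\ g_{\nu jj},\ g_{\nu ji},\ g_{\nu ij}\qquad\text{with}\qquad\tau_\nu,\ n_\nu+1,\ n'_\nu+1,\ m_\nu,\ m'_\nu .$$

A positive crossing acts in (\ref{e:trace}) by $\mathsf R=\tau_3^{1-p}R$. Let $\mathsf R_\times$ be the tensor product of the three corresponding $\fsl_2$ operators, with variables $T_1,T_2,T_1T_2$, acting on $y_1,y_2,y_3$ respectively.

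\begin{lemma}\label{l:first}
There are a scalar $\sigma$ and operators $C_s^\times$ of charge zero such that, after conjugating the $\fsl_3$ braid action by an operator that preserves the weight of each strand,
$$\mathsf R_\times^s=\sigma^s\Omega^s(1+\e C_s^\times),\qquad\mathsf R^s=\sigma^s\Omega^s(1+A_s+\cdots)\big(1+\e(2B_s+2f_s+C_s^\times+\cdots)\big).$$
The first dots stand for terms of charge $\geq2$, and the second for terms of charge $\geq1$.
\end{lemma}

\begin{proof}
Again omitting the index $\nu$, put
$$e=\tau-1,\quad\ell=y+\tau y',\quad Y=y+ey',\quad\xi=\tau x-x',\quad w=y'\xi,\quad\zeta=Y\xi .$$
Write $\tilde O=\Omega^{-1}O\Omega$ and $\nabla_\nu O=[O,\ell_\nu]$. Then
\begin{gather*}
\tau\tilde y=Y,\quad\tilde y'=y',\quad\tilde x=\tau x,\quad\tilde x'=x'-ex,\quad\tn=n+em,\quad\tn'=n'-em,\\
\nabla n=y,\quad\nabla n'=\tau y',\quad\nabla m=\nabla\tn'=y',\quad\nabla\tn=Y,\quad\nabla w=\nabla\zeta=0 .
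\end{gather*}
Note also that $w=m-\tn'$, that $\zeta=\tau n-m'+ew$, and that $e_3=\tau_1e_2+e_1=e_1\tau_2+e_2$. The $\ell_\nu$ generate $V\ot V$ from $V'$. Therefore
\begin{equation}\label{e:unique}
\text{an operator $O$ is determined by $O|_{V'}$ and $\nabla_1O,\nabla_2O,\nabla_3O$.}
\end{equation}

\textbf{Step 1: Order zero.} Write $R=\Omega W(1+\e D)$, $P_\nu=P_\nu^0+\e P_\nu^1$ and $\tilde Q_\nu=\tilde Q_\nu^0+\e\tilde Q_\nu^1$, where $W,D$ and the coefficients are free of $\e$. Then $W$ fixes $V'$, $D$ kills $V'$, and
\begin{equation}\label{e:WD}
WP_\nu^0=\tilde Q_\nu^0W,\qquad[D,P^0_\nu]=W^{-1}\tilde Q_\nu^1W-P_\nu^1 .
\end{equation}
By (\ref{e:F}), $P_\nu^0=\tilde Q_\nu^0=\ell_\nu$ for $\nu=2,3$, while
$$P_1^0=\ell_1+J,\qquad\tilde Q_1^0=\ell_1+J+e_1y_3'\xi_2,\qquad J=y_3x_2+\tau_1y_3'x_2' .$$
Solving one charge at a time with (\ref{e:unique}) gives $W=1+A+\cdots$, where $A=A_+=e_1y_3'x_1\xi_2$.

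\textbf{Step 2: Order one.} Put
\begin{gather*}
H_{ab}=Y_a\tn_b'-\tau_ay_a'n_b,\qquad\delta_{ab}=\tn_a'\tn_b-n_an_b',\\
H'_{ab}=y_a'\tn_b'-y_an_b+Y_a(\tn_b-\tn_b')+\tau_ay_a'(n_b-n_b').
\end{gather*}
For $a\neq b$ one has
\begin{equation}\label{e:H}
\nabla_b\delta_{ab}=H_{ba},\qquad H'_{ab}=-\nabla_a\delta_{ab}-2H_{ab}.
\end{equation}
For $\fsl_2$ with parameter $\tau_\nu$, the analogue of (\ref{e:WD}) says that $R$ is the substitution composed with $1+\e C_\nu$, where $C_\nu$ kills $V'$ and $\nabla_\nu C_\nu=2H_{\nu\nu}$. For $\fsl_3$, (\ref{e:F}) gives
\begin{align*}
\tilde Q_1^1-P_1^1&=2H_{11}+H'_{12}-H'_{13}+(\text{charge }1),\\
\tilde Q_2^1-P_2^1&=2H_{22}-H_{21}+H_{23},\\
\tilde Q_3^1-P_3^1&=2(\tau_1y_1'y_2-Y_1y_2')+2H_{33}+H_{31}-H'_{32}-2Y_3m_2+2\tau_1y_3'm_2',
\end{align*}
and the part of $\tilde Q_3^1$ of charge zero is $-2Y_1y_2'$. By (\ref{e:unique}) and (\ref{e:WD}), $D=B+C+\cdots$, where $B=2(\tau_1y_1'y_2-Y_1y_2')x_3$ has charge $-1$, and the part $C$ of charge zero satisfies
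\begin{align*}
\nabla_1C&=2H_{11}+H'_{12}-H'_{13}-[B,J],\\
\nabla_2C&=2H_{22}-H_{21}+H_{23},\\
\nabla_3C&=2H_{33}+H_{31}-H'_{32}-2Y_3m_2+2\tau_1y_3'm_2'+2[A,Y_1y_2'].
\end{align*}
The commutators are
$$[B,J]=2\tau_1y_1'(n_2-n_3)-2Y_1(m_2-\tau_1m_3),\qquad[A,Y_1y_2']=e_1y_3'(w_2-\tn_1-1).$$
Write $C=C_1+C_2+C_3-\delta_{12}+\delta_{13}+\delta_{32}+2C^\circ$. By (\ref{e:H}) the equations become
\begin{gather*}
\nabla_1C^\circ=Y_1(w_2+\tn_3'-\tau_1m_3),\qquad\nabla_2C^\circ=0,\\
\nabla_3C^\circ=-y_3w_2-y_3'(\tau_1\zeta_2+e_1\tn_1+e_1).
\end{gather*}
The solution that kills $V'$ is
$$C^\circ=\tn_1(w_2+\tn_3'-\tau_1m_3)-w_2n_3-m_3(\tau_1\zeta_2+e_1).$$

\textbf{Step 3: Change of basis.} Indicate the strands of the braid by superscripts, and put
$$\Gamma=\sum_r(y_1y_2x_3)^{(r)},\qquad N_{ab}=\sum_{r<r'}n_a^{(r)}n_b^{(r')},\qquad N=-\sum_rr\,n_2^{(r)}.$$
These operators preserve the weight of each strand. Conjugation by $1+\e\Xi$ adds $W^{-1}\tilde\Xi W-\Xi$ to $D$. Here $\tilde\Xi$ is formed above the crossing, where the lower strand is on the left. For $\Xi=N_{ab}$ with $a\neq b$ this adds $\delta_{ab}$, and for $\Xi=N$ it adds $\tn_2'-n_2$, up to positive charge.

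For $\Xi=\Gamma$ it adds $\tilde\Gamma-\Gamma$ in charge $-1$ and $-[A,\tilde\Gamma]$ in charge zero. On the two strands of the crossing, $\tilde\Gamma=(Y_1Y_2-e_3y_1'y_2')x_3+y_1'y_2'x_3'$. Hence
\begin{align*}
\tilde\Gamma-\Gamma&=\big(e_2(y_1-y_1')y_2'+e_1y_1'(y_2-y_2')\big)x_3,\\
[A,\tilde\Gamma]&=e_1m_3(\tn_1+\zeta_2+e_3m_1+1)-e_1m_1(n_3'+w_2).
\end{align*}
We take $\Xi=N_{12}-N_{13}-N_{32}+2N+\frac2{e_2}(\Gamma-\tau_2N_{32}-N_{23})$. Then $B$ becomes $2B_+$, and $C$ becomes $C_1+C_2+C_3+2C^*$, where
$$C^*=C^\circ-e_2^{-1}\big([A,\tilde\Gamma]+\tau_2\delta_{32}+\delta_{23}\big)+\tn_2'-n_2 .$$
Sorting terms by the indices of their operators, we get $C^*+n_3-m_3+\frac12=f_{12}+f_{13}+f_{23}+f_0$, with
\begin{align*}
f_{12}&=\big(n_1+\tfrac{e_1\tau_2}{e_2}m_1\big)(\tau_2m_2-n_2'),\\
f_{13}&=\big(n_1+\tfrac{e_1\tau_2}{e_2}m_1\big)n_3'-\tfrac{e_3}{e_2}\big(\tau_2n_1+e_1(\tau_2+1)m_1\big)m_3,\\
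f_{23}&=(2n_2'-e_2m_2)n_3-(n_2+\tau_2m_2)n_3'+\tfrac{e_3}{e_2}\big(m_2'+(\tau_2-2)n_2'+e_2m_2\big)m_3,\\
f_0&=n_2'-n_2-e_2m_2+n_3-\tfrac{e_3}{e_2}m_3+\tfrac12 .
\end{align*}
The first three lines are exactly the terms of $\FF_1$ that are quadratic in the $g$'s. Shifting each $n_\nu$ and $n'_\nu$ by $1$ increases their sum by $n_2'-n_2-e_2m_2+2n_3-2\frac{e_3}{e_2}m_3+1$. The other terms of $\FF_1$ give $\frac12-(n_3+1)+\frac{e_3}{e_2}m_3$. These two expressions add up to $f_0$. Therefore
$$C^*+n_3-m_3+\tfrac12=f_+ .$$

The third factor of $\mathsf R_\times$ has parameter $q^2T_1T_2=q^{-2}\tau_3$ instead of $\tau_3$. This changes $\Omega$ to $\Omega(1-2\e(n_3-m_3))$. So the formula for $\mathsf R_\times$ holds with
$$C_+^\times=C_1+C_2+C_3-2(n_3-m_3),\qquad\sigma=(q^{-2}\tau_1\tau_2\tau_3)^{(1-p)/2}=q^{-1}\tau_3^{1-p}.$$
Since $\mathsf R=\sigma(1+\e)R$, the lemma follows for $s=1$.

\textbf{Step 4: Negative crossings.} Write $\hat O=\Omega O\Omega^{-1}$. Inverting the formulas for $s=1$ gives formulas of the required shape, with $-\hat A_+$, $-\hat B_+$ and $-(f_++[A_+,B_+])^{\wedge}$ in place of $A_-$, $B_-$ and $f_-$. Let a bar denote the substitution $\tau_\nu\mapsto\tau_\nu^{-1}$. Then $\hat y=\tau(y+\bar ey')$, $\hat y'=y'$, $\hat x=\bar\tau x$ and $\hat x'=x'-\bar ex$. This gives $-\hat A_+=A_-$ and $-\hat B_+=B_-$, as well as
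$$\hat n=n+\bar em,\quad\hat n'=n'-\bar em,\quad\hat m=\bar\tau m,\quad\hat m'=\tau\big(m'-\bar e(n-n')-\bar e^2m\big).$$
Moreover $[A_+,B_+]=\frac{e_1e_3}{e_2}(\tau_2+1)m_1m_3$, which cancels the last term of $f_{13}$. Substituting in the four lines of Step 3, and using $e\bar\tau=-\bar e$, we get
$$\hat f_{12}=\bar f_{12},\qquad(f_{13}+[A_+,B_+])^{\wedge}=\bar f_{13},\qquad\hat f_{23}=\bar f_{23},\qquad\hat f_0=\bar f_0 .$$
Since $f_-=-\bar f_+$, the lemma is proved.
\end{proof}

\section{Proof of main theorems}\label{s:proofs}

\subsection{The main proposition}

\begin{proposition}\label{p:main}
There is a Laurent polynomial $\kappa$, depending only on $\fg,k,p$, with the following property. Let $\TT$ present a connected Seifert surface of $L$, with $b$ components oriented as in (\ref{e:seifert}). Then the exponents of $T_k$ in $\ADO_\fg(L)$ are at most $bd/2$, and
$$\face_k\ADO_\fg(L)\cdot\id_{V_0}=\kappa^b\cdot\mult_\TT\big(\band_\fl^{\ot b}(\EE^{\ot b}Z_\TT)\big).$$
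\end{proposition}

\begin{proof}
\textbf{Step 1: Degree bounds.} On $V$, the operator $\varpi^{-1}$ is $T^{-(p-1)\rho}$ times a constant diagonal matrix. So the exponents of $T_k$ in $\band(z)$ are at most $d/2$, and the bound follows from (\ref{e:seifert}).

Expand $Z_\TT$ in tensor products $z_1\ot\dots\ot z_b$ of PBW monomials. A term contributes to the face only if no $z_a$ lies in $U_<$. In that case every $z_a$ has degree $\geq0$. The total degree is zero, so every $z_a$ has degree zero. Note that $\EE^{\ot b}$ kills all the terms just discarded.

\textbf{Step 2: Cutting the bands.} For $z$ of degree zero, the part of $\band(z)$ with exponent $d/2$ is
$$T_k^d\sum_{I,J}\varpi^{-1}\mathsf e_{JI}\ot z^{\mathrm{top}}\mathsf e_{IJ}.$$
By Lemma \ref{l:cut} it lies in $X_0\ot X_0$. The algebra $X_0$ consists of the endomorphisms of $V$ that preserve degree, so restriction $X_0\to\operatorname{End}(V_0)$ is an algebra map. We may therefore restrict all $2b$ factors to $V_0$ before applying $\mult_\TT$.

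After restriction, only indices $I,J$ belonging to $V_0$ remain. On $V_0$, the operator $\varpi^{-1}$ is the inverse pivot of $\fl$ times the scalar $K_\eta|_{V_0}$. By Lemma \ref{l:cut}, the displayed tensor thus restricts to $\kappa\cdot\band_\fl(\EE z)$, where $\kappa=\kappa_0T_k^d\,K_\eta|_{V_0}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:face}}
Say that a presentation $\TT$ \emph{reduces to $\fl$} if $\EE^{\ot b}(Z_\TT)=c\,Z_\TT^\fl$ for some non-zero $c\in\C$.

\begin{lemma}\label{l:slide}
This property depends only on the embedded surface.
\end{lemma}

\begin{proof}
Up to isotopy, a presentation is determined by three choices: a system of $b$ arcs cutting the surface into a disk, the boundary segment of this disk that is drawn on top, and an ordering and orientation of the bands.

The ordering is irrelevant, and so are the orientations by Lemma \ref{l:E}(a,b). To pass to the next boundary segment, drag the leftmost end of $\TT$ around the bottom of the diagram to the right. This creates no crossings and only inserts a power of the pivot, so Lemma \ref{l:E}(a) applies.

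Finally, any two systems of arcs are related by arc slides \cite[\S3]{HKM}, that is, by sliding an end of one band along an adjacent band. We may assume that the slide avoids the top segment. It doubles the second band and joins one copy to the first. With suitable orientations, and up to pivots, its effect on the two factors of the universal invariant is $z\ot z'\mapsto\Delta(z)(1\ot z')$, or the same with $\Delta^{\mathrm{op}}$. The formula is the same for $\fg$ and $\fl$, and $\EE$ intertwines the two by Lemma \ref{l:E}(a,c).
\end{proof}

\begin{lemma}\label{l:plumb}
Let $\Sigma'$ be obtained from a connected surface $\Sigma$ by plumbing a Hopf band. Then $\Sigma'$ reduces to $\fl$ if and only if $\Sigma$ does.
\end{lemma}

\begin{proof}
Choose a system of arcs for $\Sigma$ disjoint from the plumbing arc. To do so, take systems for the pieces obtained by cutting along that arc, and add a parallel copy of it if it does not separate. Let $\TT$ be the resulting presentation.

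The plumbing takes place in the disk, so $\Sigma'$ has a presentation $\TT'$ of the following form. Place an unknotted arc with one kink to the right of $\TT$. Then move its two ends leftwards into position, passing always over, or always under, the ends of $\TT$.

Before the ends are moved, the universal invariant is $Z_\TT\ot v_\pm\varpi^a$ for some integer $a$. Each new crossing multiplies two factors by the legs of an $R$-matrix or its inverse. The legs placed on the new component all have degree $\geq0$, or all have degree $\leq0$. Since $v_\pm$ has degree zero and $\EE$ vanishes in other degrees, only legs of degree zero survive $\EE^{\ot(b+1)}$. These lie in $\fu'$, and $\pi$ sends them to the legs of $R_\fl^{\pm1}$. By Lemma \ref{l:E}(a,d),
$$\EE^{\ot(b+1)}(Z_{\TT'})=c_\pm\Psi\big(\EE^{\ot b}(Z_\TT)\ot v_\pm^\fl\big),\qquad Z^\fl_{\TT'}=\Psi\big(Z_\TT^\fl\ot v_\pm^\fl\big),$$
where the linear map $\Psi$ inserts the pivot and the new crossings for $\fu$. Inserting a crossing is undone by inserting the opposite one, so $\Psi$ is invertible. Since $c_\pm$ and $v_\pm^\fl$ are non-zero, the lemma follows.
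\end{proof}

\begin{proof}[Proof of Theorem \ref{t:face}]
The disk reduces to $\fl$. By the theorem of Giroux and Goodman \cite{GG} and Lemma \ref{l:plumb}, so does every fibre surface in $S^3$. Proposition \ref{p:main} and formula (\ref{e:seifert}) for $\fl$ then give
$$\face_k\ADO_\fg(L)=c(L)\,\kappa^b\,\ADO_\fl(L)$$
for every fibred link $L$, with $c(L)$ a non-zero constant.

Apply this to the positive Hopf link. By Proposition \ref{p:known}(a), its face is a non-zero constant times $T^{(p-1)(\rho-\rho_\fl)}$ times its $\fl$-invariant. So $\kappa$ is a constant multiple of $T^{(p-1)(\rho-\rho_\fl)}$. This proves the formula for every $L$ up to a constant. That constant is found by comparing the coefficients of $T^{b(p-1)\rho}$, using Proposition \ref{p:known}(b) for $\fg$ and for the simple factors of $\fl$.
\end{proof}

\subsection{Proof of Theorem \ref{t:cong}}
Write $K$ as the closure of a braid on $M\geq2$ strands. Close all strands but the first on the right. This gives a diagram as in Section \ref{s:theta}, in which the $M-1$ closing edges have $\varphi_\alpha=-1$ and all other edges have $\varphi_\alpha=0$.

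Integrality follows from (\ref{e:trace}) and Subsection \ref{s:first}. The changes of basis made there commute with $\mathrm{pr}\ot\varpi^{\ot(M-1)}$, so they do not affect (\ref{e:trace}).

\textbf{Step 1: The unperturbed trace.} Fix $\nu$, keep only the variables $y_\nu$, let each crossing act by $\Omega^s$, and omit the pivots. Let $\mathcal Z_\nu$ be the resulting value of (\ref{e:trace}). It is the trace of a linear substitution $\mathsf B$ on the polynomials in $M-1$ variables modulo $p$-th powers. Here $\mathsf B$ is the Burau matrix of the braid without its first row and column. If its eigenvalues are $\omega_1,\dots,\omega_{M-1}$, then triangularizing $\mathsf B$ gives
$$\mathcal Z_\nu=\prod_r(1+\omega_r+\dots+\omega_r^{p-1})=\det(1-\mathsf B)^{p-1}=\det\mathsf M(\tau_\nu)^{p-1}.$$
For the last equality, eliminate from $\mathsf M$ all edges except the closing ones.

Next insert $y_\nu$ on an edge $\alpha$ and $x_\nu$ on an edge $\beta$, with $y_\nu$ applied first if $\alpha=\beta$. Call the resulting trace $\mathcal Z_{\alpha\beta}$. Push $y_\nu$ forwards. Passing $x_\nu$ produces the extra term $\mathcal Z_\nu$. Passing a crossing applies the substitution $\Omega^s$. At the end of the last edge, $y_\nu$ is killed by $\mathrm{pr}$. Hence the matrix $(\mathcal Z_{\alpha\beta})$ satisfies $\mathsf M(\tau_\nu)\cdot(\mathcal Z_{\alpha\beta})=\mathcal Z_\nu I$. Since $\Delta_K(1)=1$, the matrix $\mathsf M(\tau_\nu)$ is invertible modulo $p$. As $\tau_\nu\equiv T_\nu$ modulo $\e$, we conclude that
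\begin{equation}\label{e:wick}
\mathcal Z_{\alpha\beta}=\mathcal Z_\nu\,g_{\nu\alpha\beta}\qquad\text{modulo }\e .
\end{equation}

The pivots for $\fsl_3$ and for the product of the three copies of $\fsl_2$ are
$$\varpi=\tau_3^{p-1}q^{-2n_1-2n_2-4n_3},\qquad\varpi_\times=\tau_3^{p-1}q^{1-2n_1-2n_2-2n_3}.$$
Modulo $\e$, the pivots and the scalars $\sigma^s$ multiply each $\mathcal Z_\nu$ by $T_\nu^{-(p-1)(\varphi+\mathrm{wr})/2}$, which turns it into $\Delta_K(T_\nu)^{p-1}$. This proves the statement for $\fsl_2$.

\textbf{Step 2: The first-order terms.} Compute (\ref{e:trace}) with $(\mathsf R,\varpi)$ and with $(\mathsf R_\times,\varpi_\times)$, and subtract. We use Lemma \ref{l:first} and
$$\varpi=\varpi_\times\big(1-2\e(x_3y_3-\tfrac12)\big).$$
Only terms of total charge zero have non-zero trace. The only insertion of negative charge is $\e B_s$, and $\e^2=0$. So the difference is $2\e$ times a sum of unperturbed traces, each with one of the following insertions:
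\begin{itemize}
\item $f_s$ on the incoming edges of a crossing $c$;
\item $A_{s_0}$ and $B_{s_1}$ on the incoming edges of crossings $c_0$ and $c_1$, with $B_{s_1}$ applied first if $c_0=c_1$;
\item $-(x_3y_3-\frac12)$ on a closing edge $\alpha$.
\end{itemize}
Each monomial in these insertions contains, for each $\nu$, either nothing or exactly one $y_\nu$ and one $x_\nu$. So its trace is a product over $\nu$ of traces computed in Step 1.

Since $n+1=xy$ and $n'+1=x'y'$, formula (\ref{e:wick}) shows that the first insertion gives $\Pi_K^{p-1}\FF_1(c)$. The second gives $\Pi_K^{p-1}\FF_2(c_0,c_1)$. This includes the case $c_0=c_1$: there the only factors that fail to commute have index $2$, and the $y$'s among them are applied first. The third insertion gives $\Pi_K^{p-1}\varphi_\alpha(g_{3\alpha\alpha}-\frac12)$. By (\ref{e:theta}) the difference is $2\e\,\Pi_K^{p-2}\theta_K$, and $2\e=q^2-1$. \qed

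\subsection{Proof of Theorem \ref{t:theta}}
Let $K$ be fibred of genus $g$, put $h=g-\lambda(K)$, and let $p\geq5$ be prime. We write $\approx$ for equality up to terms of lower degree in $T_2$ than the one displayed. Theorem \ref{t:face} for $\fsl_3$ and $k=2$ gives
$$\ADO_{\fsl_3}(K)\approx q^{6h}(T_1T_2^2)^{g(p-1)}\ADO_{\fsl_2}(K;T_1).$$
By Propositions \ref{p:known}(b) and \ref{p:main}, the top term of $\ADO_{\fsl_2}(K;T)$ is $q^{2h}T^{g(p-1)}$. Hence
$$\prod_{\nu=1}^3\ADO_{\fsl_2}(K;T_\nu)\approx q^{4h}(T_1T_2^2)^{g(p-1)}\ADO_{\fsl_2}(K;T_1).$$
Since $q^{6h}-q^{4h}\equiv h(q^2-1)$ modulo $(q-1)^2$, Theorem \ref{t:cong} gives
$$\Pi_K^{p-2}\,\theta_K\approx h\,(T_1T_2^2)^{g(p-1)}\Delta_K(T_1)^{p-1}\qquad\text{in }\mathbb F_p[T_1^{\pm1},T_2^{\pm1}].$$
The top term of $\Delta_K$ is $\pm T^g$, so $\Pi_K\approx(T_1T_2^2)^g\Delta_K(T_1)$. As $\mathbb F_p[T_1^{\pm1}]$ is a domain, it follows that
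$$\theta_K\approx h\,(T_1T_2^2)^g\,\Delta_K(T_1)\pmod p .$$
This holds for every prime $p\geq5$, and neither side depends on $p$. So it holds in characteristic zero. \qed

\end{document}
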